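\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ko}{\Bbbk}
\newcommand{\mN}{\mathbb N}
\newcommand{\kA}{\mathfrak A}
\newcommand{\kB}{\mathfrak B}
\newcommand{\pp}{\partial}
\newcommand{\dar}{\dashrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Bricks without families]{Matrix problems with infinitely many bricks\\ but no families of bricks}
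\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second brick-Brauer--Thrall conjecture predicts that an algebra with
infinitely many bricks has infinitely many bricks of one dimension.
We show that the corresponding statement for matrix problems is false.
It fails for a Roiter box with two vertices, for a subspace problem with one
indecomposable object, and for the modules of finite projective dimension
over an algebra of dimension~$9$. We also prove that no algorithm decides
whether a Roiter box has finitely many bricks. The conjecture for full
module categories of algebras is not decided here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The second Brauer--Thrall theorem says that a representation-infinite finite
dimensional algebra over an algebraically closed field has infinitely many
indecomposable modules of some fixed dimension \cite{Ba,Bo}. Its analogue for
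\emph{bricks}, the nonzero modules all of whose endomorphisms are scalar, was
proposed by Mousavand \cite{Mo} and by Schroll, Treffinger and Valdivieso
\cite{STV}.

\begin{conj}
A finite dimensional algebra with infinitely many bricks has infinitely many
bricks of the same dimension.
\end{conj}

Three related conjectures predict that such an algebra has infinitely many
non-rigid bricks, an infinite set of pairwise Hom-orthogonal bricks, and a
generic brick; see \cite{MP1,As}. Mousavand and Paquette have proved the
Conjecture for algebras having a rational ray outside the $\tau$-tilting fan
\cite{MP3}, and Schlegel has proved it for algebras whose Krull--Gabriel
dimension is defined \cite{Sch}. In general it is open.

A traditional way to approach such a statement is to extend it to matrix
problems, where reduction algorithms make induction possible. Nazarova and
Roiter attacked the second Brauer--Thrall conjecture through subspace problems
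\cite{NR}. The tame--wild dichotomy is proved for Roiter boxes and then
transferred to algebras \cite{Dr,CB1}. Bricks have been studied by box
reductions in \cite{BD}, and generic bricks over tame algebras in \cite{BPS}.
One is thus led to ask whether the Conjecture holds for Roiter boxes, or at
least for subspace problems. It does hold for quivers, which are the boxes
without dotted arrows. We have not found the general question treated in the
literature, and the purpose of this paper is to answer it.

The answer is negative in both settings and in every characteristic. The
examples are matrix problems and subcategories of module categories, so
\emph{they do not disprove the Conjecture itself}. They show that it cannot be
obtained as a special case of the same theorem for boxes.

The idea is to start from a quiver and add dotted and solid arrows that cancel
each other on some representations but not on others. Where they cancel,
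nothing changes. Where they do not, a nilpotent endomorphism appears.

\begin{exam}\label{main-exam}
Let $\kA$ be the box with the differential biquiver
\begin{equation}\label{box}
\xymatrix@C=5em{
1 \ar@/^1.4pc/[r]^{a} \ar@/^0.4pc/[r]|{\,b\,} \ar@/_0.4pc/[r]|{\,c\,}
& 2 \ar@{-->}@/^1.4pc/[l]^{v}}
\qquad \pp(c)=avb-bva,
\end{equation}
all other differentials being zero. The arrows $a,b$ form the Kronecker quiver.
On its indecomposable preprojective and preinjective representations the linear
map $v\mapsto avb-bva$ turns out to be bijective, so they remain bricks.
If $a$ is invertible, however, then $v=a^{-1}$ lies in the kernel of this map.
In this way the whole one-parameter family of Kronecker bricks is lost, while
the infinitely many isolated bricks survive.
\end{exam}

Section~\ref{prelim} contains the necessary definitions. In
Section~\ref{bricks} we show that the bricks of a quiver on which a given
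two-sided linear operator is invertible are exactly the bricks of a Roiter box
(Theorem~\ref{cut}). Section~\ref{counter} treats Example~\ref{main-exam}: the
Conjecture and its three relatives all fail for this box (Theorem~\ref{main}).
In Section~\ref{subspaces} we deduce a counterexample among subspace problems
(Theorem~\ref{sub}) and interpret it in terms of modules. In
Section~\ref{dioph} we encode Diophantine equations by bricks and conclude that
brick-finiteness of Roiter boxes is undecidable (Corollary~\ref{undec}).

\section{Preliminaries}\label{prelim}

We fix an algebraically closed field $\ko$. Representations are finite
dimensional unless stated otherwise and are counted up to isomorphism. Paths
are composed from right to left, and $\mN=\{0,1,2,\dots\}$.

\subsection{Boxes}
We use the language of differential biquivers \cite{Ro,Dr}. A \emph{biquiver}
is a finite quiver whose arrows are divided into \emph{solid} ones $a:i\to j$,
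of degree $0$, and \emph{dotted} ones $v:i\dar j$, of degree $1$. A
\emph{Roiter box} is given by a biquiver and a differential $\pp$ of degree $1$
on its path category. The differential satisfies $\pp^2=0$ and the graded
Leibniz rule, and it is \emph{triangular}: the arrows can be ordered so that
the differential of each involves only earlier ones. All boxes that we
construct have $\pp(v)=0$ for every dotted arrow $v$.

\subsection{Representations of boxes}
A \emph{representation} $M$ of a box is a representation of the quiver formed
by its solid arrows. A \emph{morphism} $S:M\to N$ consists of linear maps
$S_i:M_i\to N_i$ for the vertices and $S(v):M_i\to N_j$ for the dotted arrows
$v:i\dar j$, such that
\begin{equation}\label{morph}
 S_jM(a)-N(a)S_i-S(\pp a)=0\quad\text{for every solid arrow }a:i\to j.
\end{equation}
Here $S$ is extended linearly by $S(p'vp)=N(p')S(v)M(p)$ for solid paths
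$p,p'$. When the dotted arrows have zero differential, the product $T=S'S$ is
given by
\begin{equation}\label{comp}
 T_i=S'_iS_i,\qquad T(v)=S'_jS(v)+S'(v)S_i\quad(v:i\dar j).
\end{equation}
The identity has $S_i=1$ and $S(v)=0$.

The left-hand sides of \eqref{morph} define a linear map $\delta_{M,N}$ from
the space of all families $(S_i,S(v))$ to
$\bigoplus_{a:i\to j}\Hom(M_i,N_j)$. Its kernel is $\Hom(M,N)$ and its cokernel
is $\Ext^1(M,N)$. We call $M$ \emph{rigid} if $\delta_{M,M}$ is surjective.

\subsection{Kronecker modules}\label{kron}
A \emph{Kronecker module} $K$ is a pair of linear maps
$K(a),K(b):K_1\to K_2$. Its dual $K^*$ is the pair of transposed maps
$K_2^*\to K_1^*$. Let $H_n$ be the space of forms of degree $n$ in $\ko[x,y]$,
with $H_{-1}=0$. For $n\in\mN$ put
\[
 P_n=(H_{n-1}\rightrightarrows H_n),\quad P_n(a)=x,\quad P_n(b)=y,
 \qquad I_n=P_n^*.
\]
These are rigid bricks of dimension vectors $(n,n+1)$ and $(n+1,n)$. By
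Kronecker's theorem (see \cite[3.2]{Ri}), for every other indecomposable $K$
some combination $\lambda K(a)+\mu K(b)$ is invertible.

For the statement on generic bricks we need one more known fact
\cite{CB2}. A Kronecker module of arbitrary dimension that has finite length
over its endomorphism ring is a direct sum of finite dimensional
indecomposables and of copies of the module $G$ with $G_1=G_2=\ko(t)$,
$G(a)=1$, $G(b)=t$.

\section{Bricks}\label{bricks}

\begin{defin}
A representation $M$ of a box is a \emph{brick} if $\dim\End(M)=1$. An infinite
dimensional representation $M$ is a \emph{generic brick} if $\End(M)$ is a
division ring over which $\bigoplus_iM_i$ has finite dimension. A box is
\emph{brick-finite} if it has finitely many bricks, and \emph{brick-discrete}
if it has finitely many bricks of each dimension vector.
\end{defin}

\begin{defin}
A \emph{test} $C$ on a finite quiver $Q$ consists of two finite lists of pairs
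of vertices, $(i_s,j_s)_s$ and $(k_t,l_t)_t$, and of a matrix $(C_{st})$. Each
entry $C_{st}=\sum\lambda\,p'\otimes p$ is a finite linear combination of pairs
of paths $p:i_s\to k_t$ and $p':l_t\to j_s$. For representations $X,Y$ of $Q$
it defines a linear map
\[
 C(X,Y):\bigoplus_t\Hom(X_{k_t},Y_{l_t})\longrightarrow
 \bigoplus_s\Hom(X_{i_s},Y_{j_s}),
\]
whose $(s,t)$-component is $w\mapsto\sum\lambda\,Y(p')\,w\,X(p)$. We say that
$X$ \emph{passes} the test if $C(X,X)$ is bijective. The test is
\emph{balanced} if the source and the target of $C(X,X)$ have the same
dimension for every $X$.
\end{defin}

Given a test $C$, add to $Q$ dotted arrows $v_t:k_t\dar l_t$ and solid arrows
$c_s:i_s\to j_s$. Let $\pp(c_s)$ be the sum over $t$ of the expressions
$\sum\lambda\,p'v_tp$ corresponding to the entries $C_{st}$, and let all other
arrows have zero differential. Then $\pp^2=0$ and $\pp$ is triangular, so we
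obtain a Roiter box $Q[C]$. For a representation $M$ of $Q[C]$ we write
$\ov M$ for its restriction to $Q$. For a representation $X$ of $Q$ we write
$X^0$ for its extension with $X^0(c_s)=0$ for all $s$.

\begin{theorem}\label{cut}
Let $C$ be a balanced test on $Q$. Then $X\mapsto X^0$ is a bijection between
the isomorphism classes of bricks of $Q$ that pass $C$ and those of bricks of
$Q[C]$. For such an $X$, the brick $X^0$ is rigid if and only if $X$ is rigid.
\end{theorem}

The proof rests on the next lemma. Its first part extends an observation of
Bodnarchuk and Drozd \cite[Lemma~3.2]{BD}: a dotted arrow absent from the
differentials of the solid arrows produces non-scalar endomorphisms.

\begin{lemma}\label{lift}
Let $C$ be a test and let $M,N$ be representations of $Q[C]$, possibly infinite
dimensional.
\begin{enumerate}
\item The morphisms $S:M\to N$ with all $S_i=0$ form a space isomorphic to
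$\ker C(\ov M,\ov N)$.
\item If $C(\ov M,\ov N)$ is bijective, then $S\mapsto(S_i)$ is a bijection
$\Hom(M,N)\to\Hom(\ov M,\ov N)$, and
$\Ext^1(M,N)\simeq\Ext^1(\ov M,\ov N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the arrows of $Q$, the equations \eqref{morph} say that $(S_i)$ is a
morphism $\ov M\to\ov N$. For the arrows $c_s$ they read
\[
 \big(S_{j_s}M(c_s)-N(c_s)S_{i_s}\big)_s=C(\ov M,\ov N)\big((S(v_t))_t\big).
\]
This gives (1) and the first claim of (2). Under the hypothesis of (2), the
families with all $S_i=0$ are mapped by $\delta_{M,N}$ onto the sum of the
components indexed by the arrows $c_s$. Factoring out this sum leaves the map
$\delta_{\ov M,\ov N}$, so the two cokernels agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
If $X$ is a brick passing $C$, then Lemma~\ref{lift}(2) shows that $X^0$ is a
brick and that it is rigid exactly when $X$ is.

Conversely, let $M$ be a brick of $Q[C]$ and put $X=\ov M$. A nonzero
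endomorphism with all $S_i=0$ is not scalar, so $C(X,X)$ is injective by
Lemma~\ref{lift}(1). Since $C$ is balanced, $X$ passes $C$. By
Lemma~\ref{lift}(2), $X$ is a brick, and the identity of $X$ lifts to morphisms
$M\to X^0$ and $X^0\to M$. Both of their products lift the identity of $X$, so
they are identities by uniqueness of lifts. Hence $M\simeq X^0$.

Finally, $X\mapsto X^0$ and $M\mapsto\ov M$ are functors by \eqref{comp}.
Therefore $X^0\simeq Y^0$ if and only if $X\simeq Y$.
\end{proof}

\begin{remk}
Balancedness is no restriction. For any test $C$, let $C^\top$ be the test with
the lists $(l_t,k_t)_t$, $(j_s,i_s)_s$ and the entries
$C^\top_{ts}=\sum\lambda\,p\otimes p'$. Under the trace pairing,
$C^\top(X,X)$ is the transpose of $C(X,X)$. So the block diagonal test
$C\oplus C^\top$ is balanced and is passed by the same representations as $C$.
\end{remk}

\section{A brick-discrete box with infinitely many bricks}\label{counter}

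For Kronecker modules $K,L$ define
\begin{gather*}
 \Theta(K,L):\Hom(K_2,L_1)\to\Hom(K_1,L_2),\\
 v\mapsto L(a)\,v\,K(b)-L(b)\,v\,K(a).
\end{gather*}
This is a balanced test on the Kronecker quiver $Q$, and $Q[\Theta]$ is the box
$\kA$ of Example~\ref{main-exam}.

\begin{theorem}\label{main}
Let $\kA$ be the box \eqref{box}.
\begin{enumerate}
\item The bricks of $\kA$ are exactly $P_n^0$ and $I_n^0$ $(n\in\mN)$, and all
of them are rigid. In particular, $\kA$ is brick-discrete but not brick-finite.
\item No two bricks of $\kA$ are Hom-orthogonal.
\item $\kA$ has no generic bricks.
\end{enumerate}
\end{theorem}

We first determine when $\Theta$ is injective.

\begin{lemma}\label{theta}
Let $m,n\in\mN$.
\begin{enumerate}
\item $\Theta(P_m,P_n)$ is injective if and only if $m\ge n$.
\item $\Theta(I_m,I_n)$ is injective if and only if $m\le n$.
\item $\Theta(P_m,I_n)$ is never injective.
\item If $K\ne0$, possibly infinite dimensional, and some
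$\lambda K(a)+\mu K(b)$ is invertible, then $\Theta(K,K)$ is not injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel consists of the linear maps $v:H_m\to H_{n-1}$ such that
$x\,v(yf)=y\,v(xf)$ for all $f\in H_{m-1}$. If $m<n$, multiplication by any
form of degree $n-1-m$ is such a map. Now let $m\ge n$, let $v$ be in the
kernel, and put $g_i=v(x^iy^{m-i})$. Then $xg_i=yg_{i+1}$ for $0\le i<m$, whence
$x^mg_0=y^mg_m$. So $y^m$ divides $g_0\in H_{n-1}$, which forces $g_0=0$. The
same relations then give $g_i=0$ for all $i$.

(2) Transposition $v\mapsto v^*$ identifies $\Theta(K,L)$ with
$-\Theta(L^*,K^*)$. So this follows from (1).

(3) The source has dimension $(m+1)(n+1)$ and the target has dimension $mn$.

(4) Put $s=\lambda K(a)+\mu K(b)$, $A=s^{-1}K(a)$ and $B=s^{-1}K(b)$. Since
$\lambda A+\mu B=1$, the operators $A$ and $B$ commute. Hence
$\Theta(K,K)(s^{-1})=s(AB-BA)=0$.
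\end{proof}

\begin{coro}\label{isotypic}
A Kronecker module passes $\Theta$ if and only if it is isomorphic to $P_n^u$
or to $I_n^u$ for some $n,u\in\mN$. Moreover, $\Theta(P_n^u,P_n^w)$ is
bijective for all $n,u,w\in\mN$.
\end{coro}

Here and below a superscript $u$ or $w$ denotes a direct sum of that many
copies.

\begin{proof}
The map $\Theta(K,L)$ is the direct sum of the maps $\Theta(K',L')$ over the
pairs of indecomposable summands $K'$ of $K$ and $L'$ of $L$. Let $K$ pass
$\Theta$. By Lemma~\ref{theta}(4), each of its indecomposable summands is some
$P_n$ or $I_n$. By parts (1)--(3), applied to both orderings of a pair, any two
of them are isomorphic. Conversely, $\Theta(P_n,P_n)$ and $\Theta(I_n,I_n)$ are
injective maps between spaces of dimension $n(n+1)$, hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Corollary~\ref{isotypic}, the Kronecker bricks passing $\Theta$ are the
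modules $P_n$ and $I_n$. They are rigid and have distinct dimension vectors.
Apply Theorem~\ref{cut}.

(2) Let $K,L$ be two different modules among the $P_n$ and $I_n$. By
Lemma~\ref{theta}, one of $\Theta(K,L)$ and $\Theta(L,K)$ has a nonzero kernel.
Lemma~\ref{lift}(1) then gives a nonzero morphism between $K^0$ and $L^0$.

(3) Suppose that $M$ is a generic brick and put $K=\ov M$. By \eqref{comp}, an
endomorphism with all $S_i=0$ has square zero. So $\Theta(K,K)$ is injective by
Lemma~\ref{lift}(1). The module $K$ has finite length over its endomorphism
ring, hence decomposes as recalled in Subsection~\ref{kron}. For any two
summands $K',K''$ in this decomposition, equal or not, $\Theta(K',K'')$ is a
direct summand of $\Theta(K,K)$ and so is injective. Lemma~\ref{theta} now
shows that $K\simeq X\otimes W$, where $X$ is some $P_n$ or $I_n$ and $W$ is an
infinite dimensional vector space. Then
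$\Theta(K,K)=\Theta(X,X)\otimes 1_{\End(W)}$ is bijective. By
Lemma~\ref{lift}(2), $\End(M)\simeq\End(K)\simeq\End_\ko(W)$, which is not a
division ring.
\end{proof}

\begin{remk}
Replace the differential in \eqref{box} by $\pp(c)=avb-q\,bva$ with
$q\in\ko$, $q\ne1$. The Kronecker bricks $(\ko\rightrightarrows\ko)$ with $a=1$
and $b=\lambda\ne0$ pass the new test, since it acts on them by the scalar
$(1-q)\lambda$. Thus in this family of boxes only the member $q=1$ is
brick-discrete. In particular, brick-discreteness of boxes is not an open
condition.
\end{remk}

\section{Subspace problems and modules of finite projective dimension}
\label{subspaces}

The box \eqref{box} is closely related to a subspace problem in the sense of
\cite{NR}. Let $E$ be the exterior algebra on two generators. It has a basis
$1,\xi,\eta,\zeta$ with
\[
 \xi^2=\eta^2=0,\qquad \xi\eta=-\eta\xi=\zeta.
\]
Consider the pairs $(F,L)$, where $F$ is a free right $E$-module of finite rank
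and $L\subseteq F$ is a vector subspace. A morphism $(F,L)\to(F',L')$ is an
$E$-linear map $F\to F'$ taking $L$ into $L'$. The underlying vector space
category has a single indecomposable object, namely $E$.

\begin{theorem}\label{sub}
Let $d\ge1$. A brick $(F,L)$ with $F$ of rank $d$ and $\dim L=\ell$ exists if
and only if $\ell=2d\pm1$. In this case it is unique up to isomorphism.
\end{theorem}

Write $F=E\otimes T$ with $\dim T=d$, and identify
$1\otimes t_0+\xi\otimes t_1+\eta\otimes t_2+\zeta\otimes t_3$ with
$(t_0,t_1,t_2,t_3)$. An endomorphism of $F$ is left multiplication by an
element $f=f_0+\xi f_1+\eta f_2+\zeta f_3$, where $f_i\in\End(T)$. It sends
$(t_0,t_1,t_2,t_3)$ to
\begin{equation}\label{act}
 \big(f_0t_0,\ \ f_0t_1+f_1t_0,\ \ f_0t_2+f_2t_0,\ \
 f_0t_3+f_3t_0-f_2t_1+f_1t_2\big).
\end{equation}

\begin{lemma}\label{chart}
Let $M$ be a representation of $\kA$ such that the map
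\[
 \pi:M_1^3\to M_2,\qquad \pi(t_0,t_1,t_2)=M(c)t_0+M(a)t_1+M(b)t_2,
\]
is surjective. Put $F_M=E\otimes M_1$ and $L_M=\ker\pi\oplus0\subseteq F_M$.
Then $\dim\End(F_M,L_M)=\dim\End(M)$.
\end{lemma}

\begin{proof}
We write $a,b,c$ for $M(a),M(b),M(c)$. By \eqref{act}, an endomorphism $f$
preserves $L_M$ if and only if the two maps
\begin{align*}
 (t_0,t_1,t_2)&\mapsto f_3t_0-f_2t_1+f_1t_2,\\
 (t_0,t_1,t_2)&\mapsto(cf_0+af_1+bf_2)t_0+af_0t_1+bf_0t_2
\end{align*}
vanish on $\ker\pi$. This means that they equal $v\pi$ and $S_2\pi$ for linear
maps $v:M_2\to M_1$ and $S_2:M_2\to M_2$, which are unique because $\pi$ is
surjective. The first equality says that
\[
 f_3=vc,\qquad f_2=-va,\qquad f_1=vb.
\]
After this substitution the second says that
\[
 S_2a=af_0,\qquad S_2b=bf_0,\qquad S_2c-cf_0=avb-bva.
\]
These are the equations \eqref{morph} with $S_1=f_0$ and $S(v)=v$. So
$f\mapsto(f_0,S_2,v)$ is a linear bijection $\End(F_M,L_M)\to\End(M)$.
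\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
The space $\End(F,L)$ is the kernel of the natural map
\begin{equation}\label{rho}
 \rho_L:\End_E(F)\to\Hom_\ko(L,F/L).
\end{equation}
Its dimension is therefore at least $4d^2-\ell(4d-\ell)=(2d-\ell)^2$. So a
brick has $|2d-\ell|\le1$.

Let $\ell=2d$, and suppose first that $L\cap(\zeta\otimes T)=0$. Then $L$ is
the graph of a linear map $\psi:L'\to T$ defined on a subspace
$L'\subseteq T^3$. Choose $f_1,f_2,f_3$ so that the map
$(t_0,t_1,t_2)\mapsto f_3t_0-f_2t_1+f_1t_2$ extends $-\psi$, and let $f_0=1$.
Then $f$ is an automorphism of $F$, and $f(L)\subseteq T^3\oplus0$ by
\eqref{act}. Hence $(F,L)\simeq(F_M,L_M)$, where $M_1=T$ and $\pi$ is the
projection of $T^3$ onto $M_2=T^3/f(L)$. This $M$ has dimension vector $(d,d)$,
so it is not a brick by Theorem~\ref{main}. Lemma~\ref{chart} gives
$\dim\ker\rho_L\ge2$. The subspaces $L$ just considered form a dense open
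subset of the Grassmannian $\Gr(2d,F)$, and the condition
$\dim\ker\rho_L\ge2$ is closed. So it holds for all $L$, and there is no brick
with $\ell=2d$.

The representations $P_d^0$ and $I_{d-1}^0$ satisfy the hypothesis of
Lemma~\ref{chart}. They give bricks with $\ell=3d-(d+1)=2d-1$ and
$\ell=3d-(d-1)=2d+1$.

Finally, let $(F,L)$ be any brick with $\ell=2d\pm1$. The stabilizer of $L$ in
$\Aut_E(F)$ is $\ko^\times$. So the orbit of $L$ has dimension
$4d^2-1=\dim\Gr(\ell,F)$ and is open. An irreducible variety contains at most
one open orbit, which proves uniqueness.
\end{proof}

Let $R$ be the triangular matrix algebra whose modules are the triples
$(N,V,\varphi)$, where $N$ is a right $E$-module, $V$ is a vector space and
$\varphi:N\to V$ is $\ko$-linear. Its indecomposable projective modules are
$(E,E,1)$ and $(0,\ko,0)$, so $\dim R=9$. The first step of the next proof is
analogous to the description of locally free modules in \cite{GLS}.

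\begin{coro}\label{finpd}
The algebra $R$ has infinitely many bricks of finite projective dimension.
There is at most one for each dimension vector, and all of them are
$\tau$-rigid.
\end{coro}

\begin{proof}
The functor $(N,V,\varphi)\mapsto N$ is exact and preserves projectives. Since
$E$ is local and self-injective, $N$ is free whenever the triple has finite
projective dimension.

An indecomposable triple other than $(0,\ko,0)$ has $\varphi$ surjective. If
$N$ is free, it therefore has the form $Y=(F,F/L,\mathrm{can})$, and
$\End_R(Y)=\End(F,L)$. Every such $Y$ has the projective resolution
\[
 0\to(0,L,0)\to(F,F,1)\to Y\to0.
\]
So the bricks of finite projective dimension are $(0,\ko,0)$ and the modules
given by Theorem~\ref{sub}. The latter have dimension vectors $(4d,2d\mp1)$.
The resolution shows that $\Ext^1_R(Y,Y)$ is the cokernel of \eqref{rho}. For a
brick this map has rank $4d^2-1=\ell(4d-\ell)$, so it is surjective. A rigid
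module of projective dimension at most one is $\tau$-rigid by the
Auslander--Reiten formula.
\end{proof}

\begin{remk}
By \cite[Theorem~1.2]{MP2}, an algebra with infinitely many $\tau$-rigid bricks
also has infinitely many bricks that are not $\tau$-rigid.
Corollary~\ref{finpd} shows that all of the latter may have infinite projective
dimension. The algebra $R$ itself satisfies the Conjecture. Indeed, put
$N_\lambda=E/(\xi-\lambda\eta)E$ for $\lambda\in\ko$, and let
$\varphi_\lambda:N_\lambda\to\ko$ have as its kernel the line spanned by the
class of $1$. The triples $(N_\lambda,\ko,\varphi_\lambda)$ are pairwise
non-isomorphic bricks of dimension $3$.
\end{remk}

\section{Bricks and Diophantine equations}\label{dioph}

A connected quiver is brick-finite exactly when it is a Dynkin quiver. We now
show that there is no effective criterion of any kind for Roiter boxes.

By a \emph{system} we mean a finite set $\Sigma$ of equations in unknowns
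$x_1,\dots,x_m$, each of one of the forms
\[
 x_i=1,\qquad x_i+x_j=x_l,\qquad x_ix_j=x_l.
\]
Adding an unknown if necessary, we assume that $\Sigma$ contains the equation
$x_m=1$. Auxiliary unknowns turn any polynomial equation with integer
coefficients into a system without changing its solvability in $\mN$. By the
theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, no algorithm
decides whether a system has a solution in $\mN^m$.

\begin{theorem}\label{universal}
From a system $\Sigma$ one can effectively construct a Roiter box
$\kB_\Sigma$, with distinguished vertices $0,1,\dots,m$, that has the following
properties.
\begin{enumerate}
\item Its differential has coefficients $0,\pm1$, and it has no solid path of
length two.
\item If $M$ is a brick of total dimension greater than $1$ and
$d_i=\dim M_i$, then $d_0>0$ and $(d_1/d_0,\dots,d_m/d_0)$ is a solution of
$\Sigma$ in $\mN^m$.
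\item Every solution $(x_1,\dots,x_m)\in\mN^m$ is obtained in this way from
infinitely many bricks of one dimension vector.
\end{enumerate}
\end{theorem}

We use two kinds of tests. First, a matrix $\phi$ of arrows of a quiver gives a
linear map $X(\phi):U\to U'$ for every representation $X$, where $U,U'$ are
direct sums of some of the spaces $X_i$. Let $T(\phi)$ be the balanced test
\[
 \Hom(U',U)\to\Hom(U,U'),\qquad w\mapsto X(\phi)\,w\,X(\phi).
\]

\begin{lemma}\label{sandwich}
If $U\ne0$ and $U'\ne0$, then $X$ passes $T(\phi)$ if and only if $X(\phi)$ is
bijective.
\end{lemma}

\begin{proof}
Sufficiency is clear. If $X(\phi)$ is not injective, a nonzero $w$ with image
in its kernel is sent to zero. If it is not surjective, so is a nonzero $w$
vanishing on its image.
\end{proof}

Second, two matrices of arrows of the same shape form a \emph{pencil} $K$,
which gives a Kronecker module $K(X)$ for every $X$. For pencils $K,K'$ the
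maps $\Theta(K(X),K'(Y))$ define a test $\Theta(K,K')$. The tests $\Theta(K,K)$
and $\Theta(K,K')\oplus\Theta(K',K)$ are balanced.

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $Q$ be the quiver with sources $0,\dots,m$, sinks $0',\dots,m'$ and the
following arrows:
\begin{itemize}
\item $\alpha_i:i\to i'$ for $0\le i\le m$;
\item $\beta_i:i\to i'$ and $\gamma_i:i\to0'$ for $1\le i\le m$;
\item $\sigma_e:l\to i'$ and $\sigma'_e:l\to j'$ for each equation $e$ of the
form $x_i+x_j=x_l$;
\item $\mu_e:l\to j'$ for each equation $e$ of the form $x_ix_j=x_l$.
\end{itemize}
For $1\le i\le m$, and for each equation $e$ of the form $x_ix_j=x_l$, define
pencils by
\begin{align*}
 K_i(X)&=\big(X_i\rightrightarrows X_{i'}\oplus X_{0'}\big),&
 a&=\begin{pmatrix}\alpha_i\\0\end{pmatrix},&
 b&=\begin{pmatrix}\beta_i\\ \gamma_i\end{pmatrix},\\
 K_e(X)&=\big(X_l\rightrightarrows X_{l'}\oplus X_{j'}\big),&
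 a&=\begin{pmatrix}\alpha_l\\0\end{pmatrix},&
 b&=\begin{pmatrix}\beta_l\\ \mu_e\end{pmatrix}.
\end{align*}
Let $C$ be the direct sum of the following balanced tests:
\begin{itemize}
\item[(a)] $T(\alpha_0\oplus\dots\oplus\alpha_m)$;
\item[(b)] $\Theta(K_i,K_i)$ for $1\le i\le m$;
\item[(c)] $T(\gamma_i\oplus\alpha_0)$ for each equation $x_i=1$;
\item[(d)] $T\big(\binom{\sigma_e}{\sigma'_e}\oplus\alpha_0\big)$ for each
equation $e$ of the form $x_i+x_j=x_l$;
\item[(e)] $\Theta(K_i,K_e)\oplus\Theta(K_e,K_i)$ for each equation $e$ of the
form $x_ix_j=x_l$.
\end{itemize}
Put $\kB_\Sigma=Q[C]$. Every solid arrow, old or new, goes from an unprimed
vertex to a primed one. The coefficients of the differential are $0,\pm1$.
This proves (1). By Theorem~\ref{cut}, it remains to study the bricks $X$ of
$Q$ that pass (a)--(e).

\medskip
(2) Let $X$ be such a brick of total dimension greater than $1$. Being
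indecomposable, it is nonzero at some source and at some sink. By (a) and
Lemma~\ref{sandwich}, all $X(\alpha_i)$ are bijective. So $\dim X_{i'}=d_i$,
and $K_i(X)$ has dimension vector $(d_i,d_i+d_0)$. By (b) and
Corollary~\ref{isotypic}, $K_i(X)$ is a direct sum of $d_0$ copies of $P_{x_i}$
for some $x_i\in\mN$. Hence $d_i=x_id_0$, and $d_0>0$ because $X\ne0$.

Since $d_0>0$, Lemma~\ref{sandwich} applies to the tests (c) and (d). It gives
$d_i=d_0$ and $d_l=d_i+d_j$, respectively. In the test (e) the map
$\Theta(K_i(X),K_e(X))$ is bijective. Comparing dimensions, we get
\[
 (d_i+d_0)\,d_l=d_i\,(d_l+d_j),
\]
that is, $x_l=x_ix_j$. So $(x_1,\dots,x_m)$ solves $\Sigma$.

\medskip
(3) Let $(x_1,\dots,x_m)$ be a solution and put $x_0=1$. Consider the affine
space of representations $X$ of $Q$ with $\dim X_i=\dim X_{i'}=x_i$, and impose
the following conditions:
\begin{itemize}
\item each matrix $\phi$ occurring in (a), (c), (d) has $X(\phi)$ bijective;
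\item $K_i(X)\simeq P_{x_i}$ for $1\le i\le m$;
\item $K_e(X)$ is a direct sum of $x_j$ copies of $P_{x_i}$ for each equation
$e$ of the form $x_ix_j=x_l$.
\end{itemize}
Each of them, taken separately, defines a non-empty open set. For the first
kind this holds because $X(\phi)$ is block diagonal with arbitrary square
blocks. For a pencil $K$ of the second or third kind, $K(X)$ has the required
dimension vector. By Corollary~\ref{isotypic}, the condition is then equivalent
to the invertibility of $\Theta(K(X),K(X))$, so it is open. It is non-empty
because $a$ acts injectively on any direct sum of copies of $P_n$: splitting
the second space into the image of $a$ and a complement puts that module in the
form of the pencil.

The intersection $\mathcal U$ of these finitely many sets is therefore
non-empty and open. Every $X\in\mathcal U$ passes $C$, by Lemma~\ref{sandwich}
and Corollary~\ref{isotypic}. An endomorphism $S$ of $X$ induces the
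endomorphism $(S_i,\,S_{i'}\oplus S_{0'})$ of the brick $K_i(X)$. So $S_i$ and
$S_{i'}$ are multiplication by the scalar $S_{0'}$ for all $i\ge1$. The same
holds for $S_0$, since $X(\alpha_0)\ne0$. Hence $X$ is a brick.

Finally, $x_m=1$, so the ratio $X(\beta_m)/X(\alpha_m)$ is a scalar that
depends only on the isomorphism class of $X$. It is a non-constant function on
$\mathcal U$, and hence takes infinitely many values.
\end{proof}

\begin{coro}\label{undec}
No algorithm decides whether a Roiter box is brick-finite, and none decides
whether it is brick-discrete. This holds over every algebraically closed field,
even for boxes with coefficients $0,\pm1$ and without solid paths of length
two.
\end{coro}

\begin{proof}
If $\Sigma$ has no solution, every brick of $\kB_\Sigma$ is one-dimensional, so
there are at most $2m+2$ of them. If $\Sigma$ has a solution, then
$\kB_\Sigma$ is not brick-discrete.
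\end{proof}

\end{document}
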